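\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\lek}{\preceq}
\newcommand{\rest}{\restriction}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\gaS}{\operatorname{ga-S}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Abstract Elementary Classes Stable in $\aleph_0$]{Superstability in
Abstract Elementary Classes Stable in $\aleph_0$}
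\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shelah and Vasey studied abstract elementary classes which, in $\aleph_0$, are
Galois-stable and have amalgamation, joint embedding and no maximal models.
They obtained a good $\aleph_0$-frame and a superlimit model of cardinality
$\aleph_1$, provided that Galois-types are determined by their restrictions to
finite sets. We settle the role of this proviso. The frame exists without it;
in particular such a class is $\aleph_0$-superstable and has a model of
cardinality $\aleph_2$. However, the proviso does not follow from the other
hypotheses, and without it the superlimit can fail to exist. We also show that
for uncountable $\lambda$ the same hypotheses in $\lambda$ do not yield a model
of cardinality $\lambda^{++}$.
\end{abstract}

\maketitle

\section*{Introduction}

One of the first lessons of stability theory, going back to Morley \cite{Mo},
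is that counting types over countable models is enough to produce a structure
theory. An $\aleph_0$-stable first-order theory is superstable, every type over
a model is based on a finite set, and forking is symmetric. Shelah carried
these results over to atomic classes, and so to $L_{\omega_1,\omega}$, in
\cite{Sh87a}.

This paper asks how much of this survives in an abstract elementary class
(AEC), the framework introduced in \cite{Sh88}. Here a type is an orbit rather
than a set of formulas, and nothing in the axioms ties it to finite sets of
parameters. We refer to \cite{Shh} for the axioms and write $\lek$ for the
strong substructure relation. Our context is that of Shelah and Vasey
\cite{ShVa}.

\begin{assumption}\label{assm}
\begin{enumerate}
\item $\K$ is an AEC in a countable vocabulary with $\LS(\K)=\aleph_0$ and
$\K_{\aleph_0}\neq\emptyset$.
\item $\K_{\aleph_0}$ has amalgamation, joint embedding and no maximal models.
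\item $\K$ is Galois-stable in $\aleph_0$.
\end{enumerate}
\end{assumption}

Such a class has a unique countable limit model. Let $\K^*$ be the sub-AEC
which it generates (see Section \ref{s:limit}).

\begin{definition}
\begin{enumerate}
\item $\K$ is \emph{finitely tame}, or $(<\aleph_0,\aleph_0)$-tame, iff
distinct Galois-types over a countable model have distinct restrictions to some
finite set.
\item $\K$ is \emph{$(\aleph_0,\aleph_0)$-local} iff distinct Galois-types over
the union of an increasing $\omega$-chain of countable models have distinct
restrictions to some model of the chain.
\item $C\in\K_\mu$ is \emph{superlimit} iff it is universal for $\K_\mu$, it is
not maximal, and the union of any increasing continuous chain of fewer than
$\mu^+$ copies of $C$ is isomorphic to $C$.
\end{enumerate}
\end{definition}

\begin{fact}[Shelah and Vasey \cite{ShVa}]\label{sv}
If $\K$ satisfies Assumption \ref{assm} and is finitely tame, then $\K^*$ has a
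type-full good $\aleph_0$-frame and a superlimit model of cardinality
$\aleph_1$.
\end{fact}

A good frame is Shelah's axiomatization of superstable forking in a single
cardinal \cite[II.2.1]{Shh}. A superlimit in $\aleph_1$ corresponds to the
first-order theorem that unions of chains of saturated models are saturated.
Shelah and Vasey derive finite tameness from an additional supersimplicity
condition, which leaves the following problem.

\begin{question}\label{main q}
Does finite tameness of $\K^*$ follow from Assumption \ref{assm}? If not, do
the conclusions of Fact \ref{sv} hold without it?
\end{question}

Other work in this direction also relies on some locality of types. Hyttinen
and Kes\"al\"a \cite{HyKe} assume that $\lek$ has finite character, and
Baldwin, Kueker and VanDieren \cite{BKV} assume locality for $\omega$-chains.
Even the existence of a model of cardinality $\aleph_2$ has required an extra
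hypothesis. Mazari-Armida and Yang \cite[Theorem 3.14]{MaYa} obtain it from
$(\aleph_0,\aleph_0)$-locality. The strongest result known to us is due to
Mazari-Armida, Vasey and Yang \cite[Theorem 3.6]{MVY}: amalgamation, no maximal
models and stability in $\lambda\geq\LS(\K)$ give a model of cardinality
$\lambda^{++}$, provided that splitting is continuous in $\lambda$.

We answer Question \ref{main q} in ZFC. The first conclusion of Fact \ref{sv}
needs no extra hypothesis.

\begin{theorem}\label{A}
Suppose that $\K$ satisfies Assumption \ref{assm}.
\begin{enumerate}
\item $\K$ is $\aleph_0$-superstable. That is, if $\delta<\omega_1$ is a limit
ordinal and $\langle M_i\mid i\leq\delta\rangle$ is an increasing continuous
chain in $\K_{\aleph_0}$ with each $M_{i+1}$ universal over $M_i$, then every
type over $M_\delta$ does not split over some $M_i$ with $i<\delta$.
\item $\K$ has a model of cardinality $\aleph_2$.
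\item $\K^*$ has a type-full good $\aleph_0$-frame.
\end{enumerate}
\end{theorem}

Finite tameness itself can fail, and so can the second conclusion.

\begin{theorem}\label{B}
\begin{enumerate}
\item There is an $(\aleph_0,\aleph_0)$-local class $\K$ satisfying Assumption
\ref{assm} such that neither $\K$ nor $\K^*$ is finitely tame.
\item There is a class $\K$ satisfying Assumption \ref{assm} such that neither
$\K$ nor $\K^*$ has a superlimit model of cardinality $\aleph_1$.
\end{enumerate}
\end{theorem}

Item (1) also gives a negative answer to Question 2.7 of \cite{MaYa}, which
asks whether $(\aleph_0,\aleph_0)$-locality implies finite tameness. Finally,
Theorem \ref{A} is special to $\aleph_0$.

\begin{theorem}\label{C}
For every uncountable $\lambda$ there is an AEC with L\"owenheim-Skolem number
$\lambda$ which has amalgamation, joint embedding and no maximal models in
$\lambda$, is Galois-stable in $\lambda$ and categorical in $\lambda^+$, and
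has no model of cardinality $\lambda^{++}$.
\end{theorem}

Under amalgamation one may always pass to a subclass with joint embedding. So
continuity of splitting can be removed from the theorem of \cite{MVY} exactly
when $\lambda=\aleph_0$.

Our method is the one VanDieren used in \cite{Va} for the uniqueness of limit
models, building on Shelah and Villaveces \cite{ShVi}: present a single limit
model by chains of different shapes, and control it through an increasing chain
of towers which is made full along the way. There the superstability of
splitting is an input, supplied by categoricity. Here we obtain it by resolving
a countable limit model along a chain indexed by the \emph{real numbers}. The
chain has more terms than the model has elements, and this replaces the
missing locality. Full and reduced towers then give symmetry.

Several other ideas are borrowed. Our towers are of the simplified kind used by
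Vasey \cite[\S5]{Vas}. Proving symmetry by counting cuts goes back to Shelah
\cite{Sh87a}, \cite{Sh88}. The examples for Theorem \ref{B} hide information in
classes of functions modulo finite differences, a device of Hart and Shelah
\cite{HaSh} (see also \cite{BaKo}). The linear order for Theorem \ref{C} is a
variant of the index set used for Ehrenfeucht-Mostowski models in \cite{ShVi}
and \cite{Va}.

The paper has three parts.

\medskip
\noindent{\bf Part I.} Background on countable limit models.
\begin{enumerate}
\item[\S\ref{s:limit}] Limit Models
\item[\S\ref{s:real}] Chains Indexed by the Reals
\end{enumerate}
\noindent{\bf Part II.} The proof of Theorem \ref{A}.
\begin{enumerate}
\item[\S\ref{s:support}] Supports
\item[\S\ref{s:fork}] Non-forking
\item[\S\ref{s:tower}] Full and Reduced Towers
\item[\S\ref{s:sym}] Symmetry
\end{enumerate}
\noindent{\bf Part III.} The proofs of Theorems \ref{B} and \ref{C}.
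\begin{enumerate}
\item[\S\ref{s:tame}] Failure of Finite Tameness
\item[\S\ref{s:super}] A Class with No Superlimit in $\aleph_1$
\item[\S\ref{s:unc}] Uncountable Cardinals
\end{enumerate}

\part{Preliminaries}

\renewcommand{\thetheorem}{\Roman{part}.\arabic{section}.\arabic{theorem}}

Assumption \ref{assm} is in force in Parts I and II. There the letters $L,M,N$
denote members of $\K_{\aleph_0}$.

\section{Limit Models}\label{s:limit}

\begin{definition}
Let $M\lek N$. We call $N$ \emph{universal over $M$} iff every countable
extension of $M$ can be $\K$-embedded into $N$ over $M$. We call $N$
\emph{limit over $M$}, written $M\lhd N$, iff $N$ is the union of a chain
$\langle M_n\mid n<\omega\rangle$ with $M_0=M$ and each $M_{n+1}$ universal
over $M_n$. A \emph{limit model} is a model which is limit over some $M$.
\end{definition}

\begin{fact}[{\cite[II.1.16]{Shh}, \cite{GrVa}, \cite[\S2]{Va}}]\label{basic}
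\begin{enumerate}
\item Every $M$ has a universal extension, and hence there is a limit model
over $M$.
\item If $M\lhd N$ and $M'\lhd N'$, then every isomorphism $M\cong M'$ extends
to an isomorphism $N\cong N'$.
\item Up to isomorphism there is a unique model $\C$ which is the union of an
increasing continuous chain $\langle M_i\mid i<\omega_1\rangle$ with each
$M_{i+1}$ universal over $M_i$. Every member of $\K_{\aleph_1}$ embeds into
$\C$. Every countable extension of $M\lek\C$ embeds into $\C$ over $M$. Every
isomorphism between countable strong submodels of $\C$ extends to an
automorphism of $\C$.
\end{enumerate}
\end{fact}

\begin{notation}
Until the end of Part II all countable models are strong submodels of $\C$, so
that inclusion between them is the same as $\lek$. The letters $a,b,c$ denote
finite tuples from $\C$. The Galois-type $\tp(a/M)$ is identified with the
orbit of $a$ under $\Aut_M(\C)$, and $\gaS(M)$ is the set of all types of
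finite tuples over $M$. If $f:M\cong N$ and $p=\tp(a/M)$, then
$f(p):=\tp(F(a)/N)$ for any automorphism $F$ of $\C$ extending $f$.
\end{notation}

A universal extension of $M$ realizes every member of $\gaS(M)$. Hence
$\gaS(M)$ is countable.

\begin{lemma}\label{interp}
\begin{enumerate}
\item If $M_0\lek M\lhd N$, then $M_0\lhd N$.
\item The union of a $\lhd$-increasing $\omega$-chain is limit over each of its
terms.
\item If $M\lhd N$ and $X\subseteq N$ is finite, then there is $M'\supseteq X$
with $M\lhd M'\lhd N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By amalgamation, a model universal over $M$ is universal over $M_0$. This gives
(1). Item (2) holds because limit extensions are universal. By (2) and Fact
\ref{basic}(2), any $N\rhd M$ is the union of a chain
$M\lhd N_1\lhd N_2\lhd\cdots$, and some $N_n$ contains $X$.
\end{proof}

\begin{lemma}\label{hom}
If $M$ and $N$ are limit models and $X\subseteq M\cap N$ is finite, then there
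is an isomorphism $M\cong N$ fixing $X$ pointwise.
\end{lemma}

\begin{proof}
Let $L$ be limit over a model containing $M\cup N$. Choose $M'\lhd M$
containing $X$. Then $M'\lhd L$, so $M$ and $L$ are isomorphic over $M'$. In
the same way $N$ and $L$ are isomorphic over $X$.
\end{proof}

The next lemma is due to Shelah and Vasey \cite{ShVa}. We include the short
proof.

\begin{lemma}\label{union}
The union of a countable increasing chain of limit models is a limit model.
\end{lemma}

\begin{proof}
We may assume that the chain is $\langle M_n\mid n<\omega\rangle$, with union
$U$. Consider the finite partial maps from $U$ to $M_0$ which extend to an
isomorphism $h:M_n\cong M_0$ for some $n$. Let $g$ be such a map, with domain
$X$. Using $h$, we can add any element of $M_0$ to its range. To add $x\in M_m$
to its domain, where $m\geq n$, compose $h$ with an isomorphism $M_m\cong M_n$
fixing $X$. By back-and-forth, $U\cong M_0$.
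\end{proof}

Let $\K^*$ consist of the models in $\K$ in which every countable subset lies
in a strong submodel that is a limit model. By Lemma \ref{union} and
\cite[II.1.23]{Shh}, $(\K^*,\lek)$ is an AEC. Its countable members are the
limit models, and it is categorical in $\aleph_0$. Since every countable model
extends to a limit model, $\K^*$ satisfies Assumption \ref{assm} and has the
same Galois-types over limit models as $\K$.

\section{Chains Indexed by the Reals}\label{s:real}

The following chain will be used twice, once to count elements and once to
count types.

\begin{proposition}\label{real}
For every $M$ there are countable models $M^*$ and $M_s$, for $s$ in the real
interval $(0,1)$, such that $M\lhd M_s\lhd M_t\lhd M^*$ whenever $s<t$.
\end{proposition}

\begin{proof}
Let $L_0=M$ and choose $L_1\rhd L_0$. Repeated use of Lemma \ref{interp}(3)
gives models $L_q$, for dyadic $q\in[0,1]$, with $L_q\lhd L_{q'}$ whenever
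$q<q'$. Put $M^*=L_1$ and $M_s=\bigcup_{q<s}L_q$. By Lemma \ref{interp}(2),
$L_q\lhd M_s$ for $q<s$. Given $s<t$, pick dyadic $q,q'$ with $s<q<t<q'<1$.
Then $M_s\lek L_q\lhd M_t\lek L_{q'}\lhd M^*$, and Lemma \ref{interp}(1)
applies.
\end{proof}

\part{Superstability}

We cannot hope to recover a type from its restrictions to finite sets. Instead
we show that every type over a limit model is \emph{invariant} over a finite
set. This lets us copy the type to other limit models. The main point, Theorem
\ref{cohere}, is that the copies extend one another.

\section{Supports}\label{s:support}

\begin{definition}
Let $M$ be a limit model and $p\in\gaS(M)$. A \emph{support} of $p$ is a finite
set $A\subseteq M$ such that $g(p)=p$ for every $g\in\Aut(M)$ which fixes $A$
pointwise.
\end{definition}

We need one fact from descriptive set theory. It holds because analytic sets
have the Baire property, a subgroup of countable index is not meager, and
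Pettis' theorem then applies.

\begin{fact}[{\cite[9.9 and 21.6]{Ke}}]\label{pettis}
An analytic subgroup of countable index in a Polish group is open.
\end{fact}

\begin{lemma}\label{support}
Every type over a limit model has a support.
\end{lemma}

\begin{proof}
Let $p\in\gaS(M)$ and let $H$ be its stabilizer in the Polish group $\Aut(M)$.
Since $\gaS(M)$ is countable, $H$ has countable index. Fix $N\rhd M$ and
$a\in N$ realizing $p$, and let
$$P:=\{u\in\Aut(N)\mid u[M]=M\text{ and }u(a)=a\}.$$
This is a closed subgroup of $\Aut(N)$. We claim that
$H=\{u\rest M\mid u\in P\}$. Then $H$ is analytic, so it is open by Fact
\ref{pettis}, which says that $p$ has a support.

Each $u\in P$ extends to an automorphism of $\C$, so $u\rest M\in H$.
Conversely, let $g\in H$. Then $g$ extends to some $F\in\Aut(\C)$ with
$F(a)=a$. Choose $M'$ containing $a$ with $M\lhd M'\lhd N$, and let $L$ be
limit over a model containing $M'\cup F[M']$. By Fact \ref{basic}(2) there are
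isomorphisms $v_0,v_1:N\cong L$ such that $v_0$ is the identity on $M'$ and
$v_1$ extends $F\rest M'$. Then $v_0^{-1}\circ v_1$ belongs to $P$ and extends
$g$.
\end{proof}

\begin{notation}
Let $A$ be a support of $p\in\gaS(M)$ and let $N$ be a limit model containing
$A$. Put $p_N:=f(p)$, where $f:M\cong N$ fixes $A$ pointwise. Such an $f$
exists by Lemma \ref{hom}, and $f(p)$ does not depend on the choice of $f$
because $A$ is a support. Thus $p_M=p$, and
\begin{equation}\tag{$*$}
h(p_N)=p_{N'}\quad\text{for every }h:N\cong N'\text{ fixing }A
\text{ pointwise.}
\end{equation}
In particular $A$ is a support of $p_N$.
\end{notation}

\begin{theorem}\label{cohere}
Let $A$ be a support of $p\in\gaS(M)$. If $N\lek N'$ are limit models
containing $A$, then $p_{N'}\rest N=p_N$.
\end{theorem}

\begin{proof}
We first find one pair of models for which the conclusion holds. Take $M^*$ and
$\langle M_s\mid 0<s<1\rangle$ over $M$ as in Proposition \ref{real}. For each
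$s$ choose $a_s\in M^*$ realizing $p_{M_s}$. Since $M^*$ is countable, there
are $s<t$ with $a_s=a_t$. Therefore
$$p_{M_t}\rest M_s=p_{M_s}.$$

Next suppose that $N\lhd N'$. By Lemma \ref{hom} there is an isomorphism
$M_s\cong N$ fixing $A$ pointwise, and by Fact \ref{basic}(2) it extends to
$h:M_t\cong N'$. Applying $h$ to the displayed equation and using $(*)$, we get
$p_{N'}\rest N=p_N$.

In general, choose $N''\rhd N'$. Then also $N\lhd N''$, so $p_{N''}$ extends
both $p_{N'}$ and $p_N$.
\end{proof}

\section{Non-forking}\label{s:fork}

\begin{definition}
Let $M\lek N$ be limit models. A type $p\in\gaS(N)$ \emph{does not fork over
$M$} iff it has a support contained in $M$.
\end{definition}

This notion is clearly invariant under isomorphisms.

\begin{theorem}\label{props}
The following hold, where all models are limit models.
\begin{enumerate}
\item (Monotonicity) If $M\lek M'\lek N'\lek N$ and $p\in\gaS(N)$ does not fork
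over $M$, then $p\rest N'$ does not fork over $M'$.
\item (Extension and uniqueness) If $M\lek N$, then every $p\in\gaS(M)$ has
exactly one extension in $\gaS(N)$ which does not fork over $M$. It is
non-algebraic if $p$ is.
\item (Transitivity) If $M_0\lek M_1\lek M_2$, $p\in\gaS(M_2)$ does not fork
over $M_1$, and $p\rest M_1$ does not fork over $M_0$, then $p$ does not fork
over $M_0$.
\item (Local character and continuity) Let $\delta<\omega_1$ be a limit
ordinal, let $\langle M_i\mid i\leq\delta\rangle$ be increasing and continuous,
and let $p\in\gaS(M_\delta)$. Then $p$ does not fork over some $M_i$ with
$i<\delta$. If $p\rest M_i$ does not fork over $M_0$ for all $i<\delta$, then
$p$ does not fork over $M_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $A\subseteq M$ be a support of $p$. By Theorem \ref{cohere},
$p\rest N'=p_{N'}$, and this type has support $A$.

(2) Fix a support of $p$. The type $p_N$ has the same support and extends $p$
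by Theorem \ref{cohere}. Being an isomorphic image of $p$, it is non-algebraic
if $p$ is. Now suppose that $q,r\in\gaS(N)$ extend $p$ and do not fork over
$M$. They have a common support $A\subseteq M$. Let $f:N\cong M$ fix $A$
pointwise. By Theorem \ref{cohere}, $f(q)=q\rest M=r\rest M=f(r)$, so $q=r$.

(3) Let $q=p\rest M_1$, with support $A\subseteq M_0$. Then $q_{M_2}$ extends
$q$ and has support $A$. By uniqueness, $p=q_{M_2}$.

(4) A support of $p$ is finite, so it lies in some $M_i$. The second statement
follows by transitivity.
\end{proof}

Recall that $p\in\gaS(N)$ \emph{splits over} $M\lek N$ iff there are
$N_1,N_2$ between $M$ and $N$ and an isomorphism $h:N_1\cong N_2$ over $M$ with
$h(p\rest N_1)\neq p\rest N_2$.

\begin{proof}[Proof of Theorem \ref{A}(1)]
The model $M_\delta$ is a limit model, so $p\in\gaS(M_\delta)$ has a support
$A$, which lies in some $M_i$ with $i<\delta$. Let $N_1,N_2$ be between $M_i$
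and $M_\delta$, and let $h:N_1\cong N_2$ fix $M_i$ pointwise. Choose
$N\rhd M_\delta$. Since $N$ is limit over both $N_1$ and $N_2$, the map $h$
extends to an automorphism of $N$. That automorphism fixes $A$, and hence fixes
$p_N$. As $p_N$ extends $p$, we get $h(p\rest N_1)=p\rest N_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Fix a limit model $M_0$ and an element $a\in\C\setminus M_0$. We build a
continuous $\lhd$-increasing chain $\langle M_i\mid i<\omega_1\rangle$ such
that $\tp(a/M_i)$ does not fork over $M_0$. Given $M_i$, take $N\rhd M_i$ and a
realization $a'$ of the non-forking extension of $\tp(a/M_i)$ to $N$. Let
$M_{i+1}$ be the image of $N$ under an automorphism over $M_i$ sending $a'$ to
$a$. At limit stages use continuity.

By Theorem \ref{props}(2), $a$ lies in no $M_i$. So $\bigcup_iM_i$ is a proper
strong submodel of $\C$ which is isomorphic to $\C$. Every member of
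$\K_{\aleph_1}$ embeds into it, and therefore has a proper extension in
$\K_{\aleph_1}$. A strictly increasing chain of length $\omega_2$ now gives a
model of cardinality $\aleph_2$.
\end{proof}

\section{Full and Reduced Towers}\label{s:tower}

For symmetry we need to take non-forking extensions of the types of all tuples
in a model at once. Doing this one finite tuple at a time is not enough,
because a pointwise limit of $\K$-embeddings need not be a $\K$-embedding.
Towers get around the difficulty. The three lemmas below adapt the arguments of
Sections 10, 6 and 11 of \cite{Va}, respectively.

\begin{definition}
A \emph{tower} of length $\alpha$, where $1\leq\alpha\leq\omega$, consists of
an increasing sequence of limit models $\langle M_n\mid n<\alpha\rangle$ and
tuples $a_n\in M_{n+1}$ for $n+1<\alpha$. Its \emph{base} is $M_0$ and its
\emph{top} is $\bigcup_{n<\alpha}M_n$. A tower $(\bar M',\bar a')$ of length at
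least $\alpha$ \emph{extends} $(\bar M,\bar a)$ iff
\begin{enumerate}
\item $M_n\lek M'_n$ for $n<\alpha$, and
\item for $n+1<\alpha$, $a'_n=a_n$ and $\tp(a_n/M'_n)$ does not fork over
$M_n$.
\end{enumerate}
\end{definition}

Extension is transitive by Theorem \ref{props}(3). By Lemma \ref{union} and
Theorem \ref{props}(4), the levelwise union of an increasing $\omega$-chain of
towers is a tower extending each of them.

\begin{definition}
Let $(\bar M,\bar a)$ be a tower of length $\omega$.
\begin{enumerate}
\item It is \emph{full} iff for all $n$, every type over $M_n$ is realized in
the top.
\item It is \emph{reduced} iff $\tp(c/M'_0)$ does not fork over $M_0$ for every
tuple $c$ from the top and every extension $(\bar M',\bar a)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{tower ext}
Every tower $(\bar M,\bar a)$ of length $\omega$ has an extension
$(\bar M',\bar a)$ with $M_0\lhd M'_0$.
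\end{lemma}

\begin{proof}
We choose an increasing sequence of limit models $N_n$ and an increasing
sequence of $\K$-embeddings $f_n:M_n\to N_n$ such that
$\tp(f_{n+1}(a_n)/N_n)$ does not fork over $f_n[M_n]$. Let $N_0\rhd M_0$ and
let $f_0$ be the inclusion. Given $f_n$, extend it to $g\in\Aut(\C)$. After
composing with an automorphism over $f_n[M_n]$, we may assume by Theorem
\ref{props}(2) that $\tp(g(a_n)/N_n)$ does not fork over $f_n[M_n]$. Put
$f_{n+1}=g\rest M_{n+1}$, and let $N_{n+1}$ be a limit model containing
$N_n\cup g[M_{n+1}]$.

The map $\bigcup_nf_n$ is an isomorphism between countable strong submodels of
$\C$, so it extends to $F\in\Aut(\C)$. Take $M'_n=F^{-1}[N_n]$.
\end{proof}

\begin{lemma}\label{full univ}
The top of a full tower is universal over its base.
\end{lemma}

\begin{proof}
Let $U$ be the top, and let $N=\{c_k\mid k<\omega\}$ be an extension of $M_0$.
We choose $0=n_0<n_1<\cdots$ and increasing $\K$-embeddings
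$h_k:M_{n_k}\to\C$, with $h_0$ the identity and $c_k$ in the range of
$h_{k+1}$. Given $h_k$, extend it to $H\in\Aut(\C)$. By fullness,
$\tp(H^{-1}(c_k)/M_{n_k})$ is realized by some $d\in M_{n_{k+1}}$ for a
suitable $n_{k+1}>n_k$. Let $G$ be an automorphism over $M_{n_k}$ with
$G(d)=H^{-1}(c_k)$, and put $h_{k+1}=(H\circ G)\rest M_{n_{k+1}}$.

Let $h=\bigcup_kh_k$. Then $N\lek h[U]$, so $h^{-1}\rest N$ embeds $N$ into $U$
over $M_0$.
\end{proof}

\begin{lemma}\label{full red}
There is a tower of length $\omega$ which is full and reduced.
\end{lemma}

\begin{proof}
Say that a finite tower $T$ \emph{settles} a tuple $c$ iff for every finite
extension $T'$ of $T$, the type of $c$ over the base of $T'$ does not fork over
the base of $T$. Every finite tower has a finite extension which settles $c$.
Otherwise we would get an increasing $\omega$-chain of bases along which the
type of $c$ forks at every step, contrary to local character and monotonicity.

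We build an increasing chain of finite towers $T^j=(\bar M^j,\bar a)$ for
$j<\omega$. In passing from $T^j$ to $T^{j+1}$ we carry out one task of either
of the following kinds.
\begin{enumerate}
\item[(i)] Given a tuple $c$ from the top of $T^j$, let $T^{j+1}$ settle $c$.
\item[(ii)] Given $q\in\gaS(M^k_n)$ with $k\leq j$, let $M^j_\ell$ be the last
model of $T^j$. Let $a_\ell$ realize the non-forking extension of $q$ to
$M^j_\ell$, and lengthen $T^j$ by a limit model containing $M^j_\ell$ and
$a_\ell$.
\end{enumerate}
Each stage creates countably many tasks, so we can arrange that every task is
eventually carried out. Let $(\bar M,\bar a)$ be the union of the chain. It has
length $\omega$.

To see that it is full, let $p\in\gaS(M_n)$. By local character, $p$ does not
fork over some $M^k_n$. Let $a_\ell$ be the tuple chosen in (ii) for
$q=p\rest M^k_n$, and note that $\ell\geq n$. By transitivity,
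$\tp(a_\ell/M_\ell)$ does not fork over $M^k_n$. By monotonicity and
uniqueness, $a_\ell$ realizes $p$.

To see that it is reduced, let $c$ be a tuple from the top, settled by $T^j$,
and let $(\bar M',\bar a)$ extend $(\bar M,\bar a)$. A finite initial part of
$(\bar M',\bar a)$ extends $T^j$. Hence $\tp(c/M'_0)$ does not fork over
$M^j_0$, and so it does not fork over $M_0$.
\end{proof}

\begin{theorem}\label{model ext}
Let $M$ be a limit model and $M\lek N$. There is $M'\rhd M$ such that
$\tp(c/M')$ does not fork over $M$ for every tuple $c$ from $N$.
\end{theorem}

\begin{proof}
Let $(\bar M,\bar a)$ be full and reduced, and let $(\bar M',\bar a)$ be as in
Lemma \ref{tower ext}. The limit models $M$ and $M_0$ are isomorphic. By Lemma
\ref{full univ} there is therefore $F\in\Aut(\C)$ which maps $M$ onto $M_0$ and
maps $N$ into the top of $(\bar M,\bar a)$. Take $M'=F^{-1}[M'_0]$.
\end{proof}

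\section{Symmetry}\label{s:sym}

For a limit model $M$, write $a\perp_Mb$ iff there is a limit model $N$
containing $M$ and $b$ such that $\tp(a/N)$ does not fork over $M$. Whether
this holds depends only on $\tp(ab/M)$.

\begin{lemma}\label{product}
Suppose that $a\perp_Mb$ and $a'\perp_Mb'$. If $\tp(a/M)=\tp(a'/M)$ and
$\tp(b/M)=\tp(b'/M)$, then $\tp(ab/M)=\tp(a'b'/M)$.
\end{lemma}

\begin{proof}
We may assume that $b=b'$. Let $N$ and $N'$ be the two witnesses. Let $a''$
realize the non-forking extension of $\tp(a/M)$ to a limit model containing
$N\cup N'$. By uniqueness, $\tp(a''/N)=\tp(a/N)$ and $\tp(a''/N')=\tp(a'/N')$.
Hence $\tp(ab/M)=\tp(a''b/M)=\tp(a'b/M)$.
\end{proof}

\begin{theorem}\label{sym}
If $a\perp_Mb$, then $b\perp_Ma$.
\end{theorem}

\begin{proof}
Let $p=\tp(a/M)$ and $q=\tp(b/M)$. Take $M^*$ and
$\langle M_s\mid0<s<1\rangle$ over $M$ as in Proposition \ref{real}. For each
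$s$, apply Theorem \ref{model ext} to $M_s\lek M^*$ to get $M'_s\rhd M_s$.
Choose $b_s\in M'_s$ realizing the non-forking extension of $q$ to $M_s$. Since
$\gaS(M^*)$ is countable, there are $s<t$ with
$$\tp(b_s/M^*)=\tp(b_t/M^*).$$

Choose $a'\in M_t$ realizing the non-forking extension of $p$ to $M_s$. By the
choice of $M'_s$ and transitivity, $\tp(a'/M'_s)$ does not fork over $M$. Thus
$a'\perp_Mb_s$. On the other hand, $M_t$ witnesses that $b_t\perp_Ma'$. By
Lemma \ref{product} and the displayed equation,
$$\tp(ab/M)=\tp(a'b_s/M)=\tp(a'b_t/M).$$
Therefore $b\perp_Ma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
The class $\K^*$ satisfies Assumption \ref{assm}, and its countable model is
superlimit by Lemma \ref{union}. Take all non-algebraic $1$-types as the basic
types. They are countable in number, and density is trivial. The non-forking
relation is invariant. It satisfies monotonicity, extension, uniqueness,
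transitivity, local character and continuity by Theorem \ref{props}, and
symmetry by Theorem \ref{sym}. These are the axioms of a good $\aleph_0$-frame,
apart from non-forking amalgamation, which follows from the others
\cite[II.2]{Shh}.
\end{proof}

\part{Counterexamples}

Two sets, or two partial functions, are \emph{almost equal} iff they differ at
only finitely many points. When $M$ is a substructure of $N$, we call the
elements of $M$ \emph{old} and those of $N\setminus M$ \emph{new}. Partial
operations are coded by function symbols which return their first argument
where undefined.

\section{Failure of Finite Tameness}\label{s:tame}

Consider structures which are partitioned by unary predicates $B$, $Z$ and
$T_n$ for $n<\omega$, and which carry a function $\pi:Z\to B$ and a membership
relation between $Z$ and $\bigcup_nT_n$. We require that membership identifies
each $T_n$ with one class of subsets of $Z$ under almost equality.

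\begin{definition}
For two such structures $M\subseteq N$, let $M\lek N$ iff the following hold.
\begin{enumerate}
\item[(a)] Any two members of $T_n^M$ contain the same new elements. So each
new $z\in Z^N$ has a \emph{pattern} over $M$, namely the set of $n$ such that
$z$ belongs to the members of $T_n^M$.
\item[(b)] Every pattern is finite or equal to $\omega$. In the second case we
call $z$ \emph{special}.
\item[(c)] $\pi$ is one-to-one on the special elements and maps none of them
into $M$.
\end{enumerate}
An \emph{origin} of $N$ is a structure $O\lek N$ with $B^O=Z^O=\emptyset$. Let
$\K$ be the class of structures which have an origin.
\end{definition}

If $M_0\subseteq M\lek N$, then an element outside $M$ has the same pattern
over $M_0$ as over $M$. Transitivity, coherence and the chain axioms follow at
once. In particular, an origin of $M$ is an origin of every strong extension
of $M$.

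Fix an origin $O$ of $N$. Let $X_n$ be the unique member of $T^O_n$, and let
$\sigma(z)$ be the pattern of $z$ over $O$. Then $N$ is determined by the
labelled set $D(N)=(B,Z,\pi,\sigma)$. Every labelled set occurs in this way,
provided that its labels are finite or $\omega$ and each fiber of $\pi$ has at
most one element labelled $\omega$. Call a subset of $B\cup Z$ \emph{closed}
iff it is closed under $\pi$ and contains each element labelled $\omega$ whose
image it contains. The strong submodels of $N$ containing $O$ correspond
exactly to the closed sets: to a closed set $D$ we add those $y\in T_n$ with
$y\triangle X_n\subseteq D$.

This gives the L\"owenheim-Skolem axiom with $\LS(\K)=\aleph_0$. Disjoint
unions of labelled sets over a common closed subset give amalgamation, joint
embedding and no maximal models.

\begin{proof}[Proof of Theorem \ref{B}(1)]
Fix an origin of $M$, and let $x\in N\succeq M$. There is a least closed set
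$D(x)$ whose submodel contains $x$, and it is finite. Embeddings over $M$
preserve labels and closed sets. Hence $x$ and $x'$ have the same type over $M$
iff some isomorphism $D(M)\cup D(x)\cong D(M)\cup D(x')$ over $D(M)$ induces
$x\mapsto x'$. It follows that $\K$ is Galois-stable in $\aleph_0$.

If $M=\bigcup_iM_i$, take the origin inside $M_0$. The condition above is then
the same over $M$ as over any $M_i$ containing the finite set
$D(M)\cap(D(x)\cup D(x'))$. So $\K$ is $(\aleph_0,\aleph_0)$-local.

Now let $M$ be any countable model, with a fixed origin. Form $N_0$ by adding
to $D(M)$ one element $b\in B$ and elements $z_k$ for $k<\omega$, with
$\pi(z_k)=b$ and $\sigma(z_k)=\{0,\dots,k-1\}$. Form $N_1$ by adding also
$z_\omega$, with $\pi(z_\omega)=b$ and $\sigma(z_\omega)=\omega$. The types of
$b$ over $M$ in $N_0$ and in $N_1$ are different, since by (c) no strong
extension of $N_0$ has an element labelled $\omega$ in the fiber of $b$.

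Let $A\subseteq M$ be finite, and choose $m$ such that $A\cap T_n=\emptyset$
for $n\geq m$. Let $\varphi:D(N_1)\to D(N_0)$ map
$\{z_k\mid m\leq k\leq\omega\}$ bijectively onto $\{z_k\mid m\leq k<\omega\}$
and fix everything else. In both models $X_n$ contains exactly those $z_k$ with
$k>n$. So $\varphi[X_n^{N_1}]$ is almost equal to $X_n^{N_0}$ for all $n$, and
equal to it for $n<m$. Therefore $\varphi$ induces an isomorphism
$N_1\cong N_0$ which fixes $b$ and fixes $A$ pointwise. The two types thus
agree on every finite subset of $M$.

For $\K^*$, take $M$ to be a limit model and replace $N_0$ and $N_1$ by limit
models over them. The isomorphisms extend by Fact \ref{basic}(2).
\end{proof}

\section{A Class with No Superlimit in $\aleph_1$}\label{s:super}

We now iterate the previous example. Special elements become arrows which
attach a new vertex to a model, and an attachment can be passed along a path.

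\begin{definition}
A \emph{network} is a structure consisting of the following.
\begin{enumerate}
\item A set of \emph{vertices}, partitioned into levels $B_k$ for $k<\omega$.
\item A set of \emph{arrows}. Each arrow $w$ has a source $s(w)\in B_k$ and a
target $t(w)\in B_{k+1}$ for some $k$. Parallel arrows are allowed.
\item Pairwise disjoint sets $Y_n(c)$, for each vertex $c$ and $n<\omega$.
These are given by unary predicates $Y_n$ and a function to the vertices.
\item A partial operation $(y,w)\mapsto y(w)$ under which each $y\in Y_n(c)$
becomes an \emph{$n$-section at $c$}. By this we mean a partial function on the
arrows with target $c$ whose value at $w$, if defined, lies in $Y_n(s(w))$.
\end{enumerate}
We require that (4) identifies $Y_n(c)$ with one class of $n$-sections at $c$
under almost equality.
\end{definition}

A \emph{gauge} at $c$ is a sequence $g\in\prod_nY_n(c)$. For an arrow $w$ into
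$c$, we write $g(w)$ for the partial sequence
$\langle g_n(w)\mid n<\omega\rangle$. Call $g$ \emph{null} iff $g(w)$ has
finite domain for every arrow $w$ into $c$. In a countable network there is a
null gauge at every vertex: enumerate the arrows into $c$ and choose $g_n$
undefined at the first $n$ of them.

\begin{definition}
Let $M\subseteq N$ be countable networks. An \emph{$M$-path} is a sequence
$w_1,\dots,w_d$ of new arrows, with $d\geq1$, such that $t(w_i)=s(w_{i+1})$ for
$i<d$ and $t(w_d)$ is old. Its source is $s(w_1)$. Let $M\lek N$ iff the
following hold.
\begin{enumerate}
\item[(a)] For old $c$, any two members of $Y_n^M(c)$ agree at all new arrows.
So each $M$-path has a \emph{pattern}, namely the set of $n$ such that
$y(w_d)(w_{d-1})\cdots(w_1)$ is defined for $y\in Y_n^M(t(w_d))$.
\item[(b)] Every pattern is finite or equal to $\omega$. In the second case we
call the path \emph{special}.
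\item[(c)] No old vertex is the source of a special path, and each new vertex
is the source of at most one.
\end{enumerate}
The source of a special $M$-path is said to be \emph{anchored over $M$}.
\end{definition}

\begin{lemma}\label{paths}
If $M_0\lek M\lek N$, then $M_0\lek N$. The special $M_0$-paths in $N$ are
exactly
\begin{enumerate}
\item the special $M_0$-paths in $M$,
\item the special $M$-paths which end in $M_0$, and
\item the special $M$-paths followed by a special $M_0$-path in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) is clear. Let $w_1,\dots,w_d$ be an $M_0$-path which is not
contained in $M$, and let $j$ be greatest with $w_j\notin M$. Suppose that some
$i<j$ has $w_i\in M$, and take the greatest such $i$. Then $w_{i+1},\dots,w_j$
is an $M$-path with source in $M$. Its pattern is finite, and hence so is the
pattern of the whole path.

Otherwise $w_1,\dots,w_j$ is an $M$-path. The pattern of the whole path is then
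the pattern of this $M$-path, intersected if $j<d$ with the pattern of the
$M_0$-path $w_{j+1},\dots,w_d$. This proves (b) and the description of the
special paths.

For (c), a vertex of $M$ can only be the source of a path of the first kind. A
vertex outside $M$ is the source of at most one special $M$-path. If that path
ends in $M_0$, it has no special continuation. If it does not, it has at most
one.
\end{proof}

Coherence holds because (a)--(c) pass from the pair $M_0\subseteq N$ to
$M_0\subseteq M$ whenever $M$ lies between them. By (a), the union $U$ of a
countable $\lek$-chain $\langle M_i\rangle$ is a network, and $M_i\lek U$
because paths are finite. If every $M_i\lek N$, then each $U$-path in $N$ is an
$M_i$-path with the same pattern for all large $i$, and so $U\lek N$. By
\cite[II.1.23]{Shh}, the non-empty countable networks are therefore the
countable members of an AEC $\K$ with $\LS(\K)=\aleph_0$, whose members are
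their directed unions. Since paths are finite, the terminology above and Lemma
\ref{paths} also apply when $N$ is uncountable.

\begin{lemma}\label{net ap}
$\K_{\aleph_0}$ has amalgamation, joint embedding and no maximal models.
\end{lemma}

\begin{proof}
Disjoint unions give the last two properties. Let $M\lek N_1,N_2$ with
$N_1\cap N_2=M$. The vertices and arrows of the amalgam $N$ are those of $N_1$
and $N_2$. By induction on the level of $c$ we define $Y_n^N(c)$, together with
injections $\iota_\ell:Y_n^{N_\ell}(c)\to Y_n^N(c)$ for $c\in N_\ell$, which
agree on $M$.

For $y\in Y_n^{N_\ell}(c)$, the section $\iota_\ell(y)$ takes the value
$\iota_\ell(y(w))$ at an arrow $w\in N_\ell$. If $w$ is an arrow into $c$
outside $N_\ell$, then $c\in M$, and we use the value $\iota_{3-\ell}(y_0(w))$
for any $y_0\in Y_n^M(c)$. Undefined values remain undefined. By (a) the choice
of $y_0$ is irrelevant, and $\iota_1(y_0)=\iota_2(y_0)$. All these sections are
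almost equal, and we let $Y_n^N(c)$ be their class.

Condition (a) holds for $N_\ell\subseteq N$ by construction. The $N_\ell$-paths
in $N$ are exactly the $M$-paths in $N_{3-\ell}$, with the same patterns. So
$N_\ell\lek N$.
\end{proof}

Call $M'\succeq M$ a \emph{finite extension} iff it has only finitely many new
vertices and arrows.

\begin{lemma}\label{net fin}
If $M\lek N$ are countable and $x\in N$, then there is a finite extension $M'$
of $M$ with $x\in M'\lek N$.
\end{lemma}

\begin{proof}
We choose a gauge $g^c$ at each vertex $c$ of $N$.
\begin{itemize}
\item If $c$ is old, let $g^c$ be any gauge in $M$.
\item If $c$ is anchored over $M$ by the path $w_1,\dots,w_d$, let
$g^c=g^{t(w_d)}(w_d)\cdots(w_1)$. We call $w_1$ the \emph{main arrow} of $c$.
\item Otherwise let $g^c$ be a null gauge.
\end{itemize}
The \emph{label} of a new arrow $w$ is $g^{t(w)}(w)$. A final part of a special
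path is special, so the label of a main arrow $w$ is $g^{s(w)}$. Every other
label has finite domain. This is clear if $t(w)$ is new and not anchored. In
the remaining cases, the domain of the label is the pattern of an $M$-path
which begins with $w$, and that path is not special.

By induction on the level of $c$, define the \emph{trace} $\tr(y)$ of
$y\in Y_n(c)$. It consists of $c$, the arrows $w$ at which $y$ differs from
$g^c_n$, and the members of $\tr(y(w))$ for those of these $w$ at which $y$ is
defined. Traces are finite, and by (a) the trace of an old element is contained
in $M$.

Choose a set $Q$ of vertices and arrows which contains those of $M$ and only
finitely many others, and which contains
\begin{enumerate}
\item[(i)] $x$ if $x$ is a vertex or an arrow, and $\tr(x)$ otherwise,
\item[(ii)] the traces of the entries in the label of each new arrow of $Q$
which is not main,
\item[(iii)] the endpoints of its arrows, and the main arrow of each of its
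anchored vertices.
\end{enumerate}
Closing under (ii) is a finite process, because the arrows in the traces coming
from $w$ lie at lower levels than $w$. For (iii) we then add endpoints and
finitely many special paths. These consist of main arrows, so they create no
further demands in (ii).

Let $M'$ consist of $Q$ and all $y$ with $\tr(y)\subseteq Q$. For $w\in Q$, the
entries of $g^{t(w)}(w)$ lie in $M'$. Indeed they are old, or they are covered
by (ii), or they are entries of $g^{s(w)}$. It follows that for $c\in Q$, the
set $Y_n^{M'}(c)$ consists of those $y\in Y_n^N(c)$ which agree with $g^c_n$
outside $Q$ and whose values on $Q$ lie in $M'$. Hence $M'$ is a network and a
substructure of $N$, and (a) holds for $M'\subseteq N$.

The pattern of an $M'$-path can be computed from the gauges $g^c$. It is
$\omega$ if all of its arrows are main, and finite otherwise. By (iii), a main
arrow outside $Q$ has its source outside $Q$. So a special $M'$-path starts
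outside $Q$ and follows main arrows until it first meets $Q$. This gives (b)
and (c). Thus $M'\lek N$, and $M\lek M'$ by coherence.
\end{proof}

\begin{lemma}\label{net stable}
$\K$ is Galois-stable in $\aleph_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{net fin}, it is enough to show that a countable $M$ has only
countably many finite extensions up to isomorphism over $M$. There are
countably many ways to add finitely many vertices and arrows. Fix one, and
build the sets $Y_n(c)$ level by level.

If $c$ is new, then only finitely many arrows enter $c$, so $Y_n(c)$ must be
the set of all $n$-sections. If $c$ is old, then the sets $Y_n(c)$, together
with the inclusions of the sets $Y^M_n(c)$, are determined by the sequences
$g(w)$, where $g$ is a gauge at $c$ in $M$ and $w$ is a new arrow into $c$.
Altogether finitely many such sequences are to be chosen. We check that there
are countably many possibilities for each.

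By recursion on the level, call a gauge $h$ at a new vertex $b$ \emph{regular}
iff for every arrow $w$ into $b$, either $h(w)$ has finite domain, or $s(w)$ is
new and $h(w)$ is a regular gauge. A gauge at $b$ is determined by the finitely
many sequences $h(w)$. So by induction there are countably many regular gauges
at $b$. By (b) and (c), each of the sequences $g(w)$ above has finite domain or
is a regular gauge.
\end{proof}

Thus $\K$ satisfies Assumption \ref{assm}. The next lemma shows that a single
countable model can anchor all the vertices of an uncountable one.

\begin{lemma}\label{anchor all}
For every $C\in\K_{\aleph_1}$ there are $C'\succeq C$ in $\K_{\aleph_1}$ and a
countable $L\lek C'$ such that every vertex of $C\setminus L$ is anchored over
$L$.
\end{lemma}

\begin{proof}
Write $C$ as the union of an increasing continuous chain
$\langle M_i\mid i<\omega_1\rangle$ of countable strong submodels. Call a
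vertex $b\in M_{i+1}\setminus M_i$ a \emph{root} iff it is not anchored over
$M_i$. For such $b$, let $g^b$ be a null gauge at $b$ in the network $M_{i+1}$.

Form $C'$ by adding to $C$ a vertex $e_k\in B_{k+1}$ for each $k$, and an arrow
$w_b$ from $b$ to $e_k$ for each root $b\in B_k$. Let $Y_n(e_k)$ be the class
of the section $w_b\mapsto g^b_n$. No arrow into a vertex of $C$ has been
added, so the sets $Y_n(c)$ for $c\in C$ are unchanged.

Let $N_i$ consist of $M_i$, all the $e_k$, the arrows $w_b$ with $b\in M_i$,
and those $y\in Y_n(e_k)$ such that $y(w_b)=g^b_n$ for $b\notin M_i$ and whose
other values lie in $M_i$. The $N_i$ form a continuous chain of countable
networks with union $C'$. We have $M_i\lek N_i$, since no arrow of
$N_i\setminus M_i$ ends in $M_i$.

We claim that $N_i\lek N_{i+1}$. Condition (a) is clear. No arrow leaves any
$e_k$. So an $N_i$-path in $N_{i+1}$ either is an $M_i$-path in $M_{i+1}$ or
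ends with $w_b$ for a root $b\in M_{i+1}\setminus M_i$. A path of the second
sort is special if it has length one. Otherwise it has finite pattern, because
$g^b$ is null in $M_{i+1}$. Hence no vertex of $N_i$ is the source of a special
path, and every vertex of $N_{i+1}\setminus N_i$ is the source of exactly one.
This proves the claim.

By the chain axioms, $C'\in\K$ and $C\lek C'$. By induction on $i$, using Lemma
\ref{paths}, every vertex of $N_i\setminus N_0$ is anchored over $N_0$. Take
$L=N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Call $U\in\K_{\aleph_1}$ \emph{moored} iff there is a countable $L\lek U$ over
which every vertex of $U\setminus L$ is anchored. This property is invariant
under isomorphism.

Suppose that $C$ is a superlimit of cardinality $\aleph_1$ in $\K$ or in
$\K^*$. In both cases $C$ is universal for $\K_{\aleph_1}$, because the
universal model $\C$ of Fact \ref{basic}(3) belongs to $\K^*$. We compare
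chains of copies of $C$ of lengths $\omega$ and $\omega_1$.

By Lemma \ref{anchor all} and universality, there are copies
$C_0\lek C_1\lek\cdots$ of $C$ and countable $L_m\lek C_{m+1}$ such that every
vertex of $C_m\setminus L_m$ is anchored over $L_m$. Let $L$ be a countable
strong submodel of $\bigcup_mC_m$ containing all the $L_m$. A vertex outside
$L$ is anchored over some $L_m$, and hence over $L$ by Lemma \ref{paths}. So
the union is moored, and therefore $C$ is moored.

Now build a continuous chain $\langle C_i\mid i<\omega_1\rangle$ of copies of
$C$, in which $C_{i+1}$ strongly extends the disjoint union of $C_i$ and a
network with a single vertex $b_i$. A countable strong submodel $L$ of
$\bigcup_iC_i$ lies in some $C_i$. In the disjoint union, $b_i$ is the source
of no arrow. By Lemma \ref{paths} it is not anchored over $L$ in any strong
extension. So $\bigcup_iC_i$ is not moored, although it is isomorphic to $C$.
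This is a contradiction.
\end{proof}

The model $\C$ is not moored, since it contains a copy over $L$ of every
countable extension of any countable $L\lek\C$. The first half of the proof,
applied to $\C$, therefore gives an $\omega$-chain of saturated models of
cardinality $\aleph_1$ whose union is not saturated.

\section{Uncountable Cardinals}\label{s:unc}

Fix an uncountable cardinal $\lambda$, and let $\kappa$ be the ordinal product
$\lambda\cdot\omega_1$. Then $\lambda<\kappa<\lambda^+$ and
$\cf(\kappa)=\omega_1$, and $\beta+\kappa=\kappa$ for all $\beta<\kappa$.

\begin{notation}
Order ${}^\omega\kappa$ lexicographically. Let $I$ consist of the sequences
with finitely many non-zero entries whose last non-zero entry, if there is one,
does not have cofinality $\omega$. Let $I^-$ be $I$ without its least element,
the zero sequence. For an ordinal $\gamma$, put $I_\gamma=I^-$ if
$\cf(\gamma)=\omega$, and $I_\gamma=I$ otherwise. Define the ordered sums
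$$S[\alpha,\beta):=\sum_{\alpha\leq\gamma<\beta}I_\gamma,\qquad
S_\beta:=S[0,\beta).$$
\end{notation}

The order $I$ has cardinality $\lambda$ and cofinality $\omega_1$. For
$\gamma>0$, the order $S[\alpha,\alpha+\gamma)$ is a copy of $S_\gamma$, with
the least element removed exactly when $\cf(\alpha)=\omega$. Splitting $I$
according to first entries shows that $I\cong S_\kappa$. Hence
$S[\beta,\kappa)\cong I_\beta$ for $\beta<\kappa$.

\begin{lemma}\label{sums}
$S_{\alpha+1}\cong I$ for every $\alpha<\lambda^+$.
\end{lemma}

\begin{proof}
For $\alpha<\kappa$ we have
$S_{\alpha+1}\cong S_\alpha+S[\alpha,\kappa)\cong I$. We continue by induction.
If $\alpha$ is a successor, then $S_{\alpha+1}\cong I+I=S_2\cong I$.

Let $\alpha$ be a limit of cofinality $\theta$, so that $\theta<\kappa$. Choose
a strictly increasing continuous sequence $\langle\alpha_i\mid i<\theta\rangle$
cofinal in $\alpha$, with $\alpha_0=0$ and each $\alpha_{i+1}$ a successor. By
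the induction hypothesis, $S[\alpha_i,\alpha_{i+1})\cong I_{\alpha_i}=I_i$.
Therefore $S_{\alpha+1}\cong S_\theta+I_\theta=S_{\theta+1}\cong I$.
\end{proof}

A \emph{cut} of a linear order is a non-empty proper initial segment with no
greatest element.

\begin{lemma}\label{cuts}
Let $X$ be a cut of $I$. Then $X\cong S_\alpha$ for some $\alpha$ with
$0<\alpha<\lambda^+$. Moreover, $I\setminus X$ is isomorphic to $I^-$ if $X$
has cofinality $\omega$, and to $I$ otherwise.
\end{lemma}

\begin{proof}
Let $\eta$ be the infimum of $I\setminus X$ in ${}^\omega\kappa$, obtained by
minimizing one entry at a time. Since $X$ has no greatest element,
$X=\{\xi\in I\mid\xi<\eta\}$. Put $\alpha_n=\eta(0)+\dots+\eta(n-1)$ and
$\alpha=\sup_n\alpha_n$.

The sequence $\eta\rest n$ followed by zeros lies in $I$ iff
$\cf(\alpha_n)\neq\omega$. So the members of $X$ which first differ from $\eta$
at $n$ form a copy of $S[\alpha_n,\alpha_{n+1})$. Summing over $n$ gives
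$X\cong S_\alpha$.

The members of $I$ above $\eta$ which first differ from it at $n$ form a copy
of $S[\eta(n)+1,\kappa)\cong I$. So $\{\xi\in I\mid\xi>\eta\}$ has order type
$\cdots+I+I+I$. The same computation for the zero sequence shows that this is
the order type of $I^-$. Hence $I\setminus X$ is a copy of $I$ if $\eta\in I$,
and of $I^-$ if $\eta\notin I$. Finally, $\eta\notin I$ iff
$\cf(\alpha)=\omega$, which holds iff $S_\alpha$ has cofinality $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $C=S_{\lambda^+}$. Let $\K$ be the class of linear orders isomorphic to $C$
or to a cut of $C$, and let $M\lek N$ mean that $M$ is an initial segment
of $N$.

Let $X$ be a cut of $C$. For all large $\beta<\lambda^+$ it is a cut of
$S_{\beta+1}\cong I$. By Lemma \ref{cuts}, $|X|=\lambda$, and the order type of
$S_{\beta+1}\setminus X$ depends only on whether $X$ has cofinality $\omega$.
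Also $C\setminus S_{\beta+1}\cong C$. It follows that
\begin{enumerate}
\item every isomorphism between two cuts of $C$ extends to an automorphism of
$C$, and
\item the orders $S_{\beta+1}$ which properly contain $X$ are all isomorphic
over $X$.
\end{enumerate}
By (1), if $M\lek N$ and $|M|=\lambda$, then any isomorphism of $M$ onto a cut
of $C$ extends to an isomorphism of $N$ onto an initial segment of $C$. This
gives amalgamation in $\lambda$.

It also gives closure under unions. In a chain with no greatest member every
model has cardinality $\lambda$, so by recursion we can map the union onto an
initial segment of $C$. That segment has no greatest element, so it is a cut or
all of $C$. The remaining AEC axioms are clear, with $\LS(\K)=\lambda$, and so
are joint embedding and no maximal models in $\lambda$.

By (2), any $S_{\beta+1}$ properly containing $X$ is universal over $X$. Hence
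$\K$ is Galois-stable in $\lambda$. Finally, up to isomorphism $C$ is the only
member of $\K$ of cardinality greater than $\lambda$.
\end{proof}

Theorem \ref{B} places no restriction on the number of uncountable models. We
do not know whether such a restriction restores the hypothesis of Fact
\ref{sv}.

\begin{question}
Suppose that $\K$ satisfies Assumption \ref{assm} and is categorical in
$\aleph_1$. Must $\K^*$ be finitely tame?
\end{question}

\end{document}
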